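\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}

\def\ov{\overline}
\def\Ga{\Gamma}
\def\H{{\rm H}}
\def\Br{{\rm Br}}
\def\NS{{\rm NS}}
\def\Pic{{\rm Pic}}
\def\End{{\rm End}}
\def\Mor{{\rm Mor}}
\def\Gal{{\rm Gal}}
\def\Spec{{\rm Spec}}
\def\spe{{\rm sp}}
\def\ev{{\rm ev}}
\def\pr{{\rm pr}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\sR{{\mathcal R}}
\def\sS{{\mathcal S}}
\def\sP{{\mathcal P}}
\def\sV{{\mathcal V}}
\def\sW{{\mathcal W}}

\title{Transcendental Brauer classes\\ that vanish modulo almost every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf R\'esum\'e}

\noindent Sur un corps de nombres, toute classe de Brauer transcendante sur une
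vari\'et\'e projective et lisse devient nulle modulo presque tout premier sur un
rev\^etement fini convenable, tout en y restant transcendante. Nous construisons
aussi une fibration en courbes de genre un sur $\Q$, sans section sur $\C$, qui
admet une section sur $\F_p$ pour presque tout $p$.

\bigskip

{\bf Abstract}

\noindent We show that reduction modulo primes does not detect the
transcendental Brauer group. Every transcendental Brauer class on a smooth
projective variety over a number field becomes zero modulo almost every prime on
a suitable finite cover, on which it is still transcendental. Every finite abelian
group arises in this way on a simply connected surface over $\Q$. We also
construct a genus one fibration over $\Q$ with no section over $\C$ which has a
section over $\F_p$ for almost all $p$.

\medskip

MSC-class: 14F22; 11G35, 14G25, 14J28

\section*{Introduction}

Let $k$ be a number field with algebraic closure $\ov k$, and put
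$\Ga_k=\Gal(\ov k/k)$. In this paper a {\it variety} is smooth, projective and
geometrically integral, and ``almost all'' means all but finitely many. A class
in the Brauer group of a $k$-variety $X$ is called transcendental if it survives
on $\ov X=X\times_k\ov k$. Colliot-Th\'el\`ene and Skorobogatov \cite{CTS} proved
that the image of $\Br(X)$ has finite index in $\Br(\ov X)^{\Ga_k}$. Their work
was motivated by the question whether these groups are finite, and by the wish to
compute them.

One way to study a Brauer class is to reduce it modulo primes. A transcendental
class dies on the geometric fibre at a good prime when that fibre acquires a new
divisor which accounts for it. This suggests the following question.

{\it Can a transcendental Brauer class vanish modulo almost every prime?}

For Tate classes the analogous local-global principle is the Tate conjecture: a
cohomology class which is algebraic modulo almost every prime should be algebraic.
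We make this link precise in Section \ref{inv}. The classes of $\Br(\ov X)$ which
vanish modulo almost every prime are invariant over a fixed finite extension $K$ of
$k$. If the reductions of $X$ satisfy the Tate conjecture, these classes form a
subgroup of finite index in each primary component of $\Br(\ov X)^{\Ga_K}$. We do
not settle the finiteness question of \cite{CTS}. What we prove is that the exact
local-global principle fails, and that it can be made to fail for any given class.

Our main result is Theorem \ref{main}. Given a variety $X$ of dimension at least
$2$ and a finite subgroup $A\subset\Br(X)$, there is a finite cover $Y\to X$ such
that $\Br(\ov X)\to\Br(\ov Y)$ is injective, whereas $A$ dies on almost every
reduction of $Y$, already over the residue field. One can require either that $\ov Y$
and $\ov X$ have the same fundamental group, or that $A$ dies over every completion
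of $k(Y)$ at an absolute value which is non-trivial on $k$.

The closest earlier work concerns K3 surfaces. Charles \cite{Ch} determined when the
geometric Picard number jumps at every good prime. In that situation Frei, Hassett
and V\'arilly-Alvarado \cite{FHV} proved that a given Brauer class becomes algebraic
at a set of primes of positive density. Maulik and Tayou \cite{MT} found infinitely
many such primes under other hypotheses. For unramified cohomology of degree $3$,
Scavia and Suzuki \cite{ScS} showed that on the cube of the Fermat cubic curve the
$\ell$-primary group, which for $\ell>5$ is infinite in characteristic zero,
vanishes over $\ov\F_p$ for all $p\neq3,\ell$. That cannot happen for the whole
geometric Brauer group unless the reduction is supersingular.

The proof is given in Section \ref{proof}. We start from a Kummer surface which
acquires a new divisor modulo every good prime. Each prime then kills some Brauer
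class of order $n$, but the class depends on the prime. There are only finitely many
candidates. We put each of them on its own copy of the surface, and we pass to a
product of Severi--Brauer schemes on which they all become equal to the given
class. The use of a finite set of objects, one of which works at each prime, is the
classical device behind polynomials such as $(x^2-2)(x^2-17)(x^2-34)$. A failure of
a similar kind, for torsion points of abelian varieties, was found by Katz \cite{Ka}.

In Section \ref{surf} we realise every finite abelian group on a simply connected
surface over $\Q$. In Section \ref{genus} we apply the same method to torsors under
an elliptic curve, and obtain the genus one fibration announced in the abstract.

\section{Preliminaries}

For an abelian group $A$ we write $A[n]$ for the $n$-torsion and $A\{\ell\}$ for the
$\ell$-primary torsion. Cohomology is \'etale, except that with coefficients in $\Z$
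it is Betti cohomology for a fixed embedding $\ov k\subset\C$.

\subsection{The Brauer group and its reductions}\label{red}

Let $V$ be a variety over an algebraically closed field, and let $n$ and the prime
$\ell$ be invertible in that field. The Kummer sequence gives exact sequences
\begin{equation}\label{k1}
0\to\NS(V)/n\to\H^2(V,\mu_n)\to\Br(V)[n]\to0,
\end{equation}
\begin{equation}\label{k2}
0\to\NS(V)\otimes\Z_\ell\to\H^2(V,\Z_\ell(1))\to T_\ell\Br(V)\to0.
\end{equation}
The Tate module $T_\ell\Br(V)$ is torsion-free. Hence the first two terms of
(\ref{k2}) have the same torsion, and modulo torsion the first is primitive in the
second.

Let $X$ be a variety over the number field $k$. Choose a smooth projective model
over some $O_k[1/N]$. We write $X_v$ for its fibre over the residue field $\F_v$ of a
place $v$. A given class $\alpha\in\Br(X)$ extends to the model once $N$ is enlarged,
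so it has a reduction $\alpha_v\in\Br(X_v)$ for almost all $v$. Changing these
choices affects only finitely many $v$.

A place $w$ of $\ov k$ above $v$ defines a geometric fibre $\ov X_w$. For $v\nmid Nn$,
smooth and proper base change identifies $\H^2(\ov X,\mu_n)$ with
$\H^2(\ov X_w,\mu_n)$, compatibly with the specialisation of divisors and with the
action of the decomposition group. By (\ref{k1}) we obtain a surjection
$$\spe_w:\Br(\ov X)[n]\longrightarrow\Br(\ov X_w)[n].$$
For $\alpha\in\Br(X)[n]$ and almost all $v$ it sends the image of $\alpha$ to the
image of $\alpha_v$. Let
$$\sR(X)\subset\Br(\ov X)$$
be the group of classes which are killed by $\spe_w$ for all $w$ above almost all
places of $k$.

\subsection{Severi--Brauer schemes}\label{sb}

We use the following facts about a smooth projective scheme $V$ over a field. Every
element of $\Br(V)$ is the class of a Severi--Brauer scheme $Q\to V$ (Gabber, see
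\cite[Ch.~4]{CTS2}). This class dies on $Q$. If $V$ is integral, then $\Br(V)$ embeds
into the Brauer group of the function field \cite[Ch.~3]{CTS2}. By Amitsur's theorem
\cite{Am}, the kernel of $\Br(V)\to\Br(Q)$ is then generated by the class of $Q$.
By induction, the kernel of
$$\Br(V)\to\Br(Q_1\times_V\dots\times_VQ_r)$$
is generated by the classes of $Q_1,\dots,Q_r$.

\subsection{Hypersurface sections}

The next lemma is a form of the Noether--Lefschetz theorem over number fields. The
method is due to Terasoma \cite{Te} and Serre \cite{Se}.

\begin{lem}\label{nl}
Let $Z$ be a $k$-variety of dimension $r+1$, where $r=1$ or $2$. Let $H$ be a very
ample divisor on $Z$, and let $E$ be an elliptic curve over $k$. For $m$ large, every
dense open subset $\Omega$ of $|mH|$ contains a smooth member $Y$ defined over $k$
with the following property.

{\rm (i)} If $r=2$, the map $\NS(\ov Z)\to\NS(\ov Y)$ is surjective.

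{\rm (ii)} If $r=1$, every morphism $\ov Y\to\ov E$ extends to $\ov Z$.
\end{lem}
{\it Proof.} Choose a Lefschetz pencil in $|mH|$ which is defined over $k$ and meets
$\Omega$. Let $U\subset\P^1_k$ parametrise its smooth members $Y_t$ lying in $\Omega$.
Fix a prime $\ell$. The cokernels of
$\H^r(\ov Z,\Q_\ell)\to\H^r(\ov Y_t,\Q_\ell)$ form a local system $\sV$ on $U$. By the
hard Lefschetz theorem it is isomorphic to the vanishing cohomology. It is therefore
zero or absolutely irreducible on $\ov U$ \cite[\S5]{De}.

If $\sV\neq0$, its geometric monodromy group is infinite. For $r=1$ this group contains
a non-trivial transvection. For $r=2$ and $m$ large we have
$h^{2,0}(Y_t)>h^{2,0}(Z)$. If the monodromy were finite, the associated variation of
Hodge structure would be constant on a finite cover of $U(\C)$, by the theorem of the
fixed part. Its $(2,0)$-part would then be a proper non-zero complex local subsystem,
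which contradicts irreducibility.

The vectors with a finite orbit form a subrepresentation. It follows that $\sV$ has no
non-zero vector with a finite orbit under $\pi_1(\ov U)$. The same then holds for
$\sW=\sV(1)$ if $r=2$, and for $\sW=\sV\otimes V_\ell(E)$ if $r=1$.

The image of $\pi_1(U)$ acting on $\sW$ is a compact $\ell$-adic Lie group. By
Hilbert's irreducibility theorem in the form given in \cite[\S10.6]{Se}, there is a
$t\in U(k)$ such that $\Ga_k$ has the same image. Put $Y=Y_t$. Then no non-zero vector
of $\sW_t$ is fixed by an open subgroup of $\Ga_k$.

Let $r=2$. The class of a divisor $D$ on $\ov Y$ is fixed by an open subgroup, so it
dies in $\sW_t$. By the weak Lefschetz theorem the map
$\H^2(Z(\C),\Z)\to\H^2(Y(\C),\Z)$ is injective with torsion-free cokernel. Hence the
class of $D$ comes from an integral class on $Z(\C)$. That class is of type $(1,1)$,
so it is algebraic.

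Let $r=1$, and let $J$ be the Jacobian of $\ov Y$. For the same reason, a homomorphism
$J\to\ov E$ sends $\H^1(\ov E,\Q_\ell)$ into $\H^1(\ov Z,\Q_\ell)$. So it kills the
identity component of the kernel of $J\to{\rm Alb}(\ov Z)$. This kernel is connected,
because $\H_1(Y(\C),\Z)\to\H_1(Z(\C),\Z)$ is surjective. Thus the homomorphism factors
through ${\rm Alb}(\ov Z)$, which gives (ii). QED

\begin{prop}\label{cut}
Let $Z$ be a $k$-variety and let $2\leq d\leq\dim Z$. There is a $k$-variety
$Y\subset Z$ of dimension $d$ such that $\Br(\ov Z)\to\Br(\ov Y)$ is injective and
$\pi_1(\ov Y)\to\pi_1(\ov Z)$ is an isomorphism. If $Z\to X$ is a smooth surjective
morphism to a variety of dimension $d$, one can choose $Y$ finite and surjective
over $X$.
\end{prop}
{\it Proof.} Take successive smooth hypersurface sections over $k$. For the passage
from dimension $3$ to dimension $2$, use Lemma \ref{nl}(i). At each step the Lefschetz
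theorems show that $\pi_1$ is unchanged and that restriction is injective on
$\H^2(-,\mu_n)$. Restriction is surjective on N\'eron--Severi groups, by the Lefschetz
theorems if the section has dimension at least $3$, and by the lemma otherwise. By
(\ref{k1}) it is injective on geometric Brauer groups.

For the last statement we argue as in \cite{KV}. Suppose that at some stage the fibres
over $X$ are non-empty of pure dimension $s\geq1$. Containing a given component of a
fibre imposes at least $m+1$ linear conditions on hypersurfaces of degree $m$. So for
$m\geq d$ the hypersurfaces which contain a component of some fibre lie in a proper
closed subset of the linear system. Choose the next section outside this subset. Its
fibres are non-empty of pure dimension $s-1$. At the end $Y\to X$ is proper, surjective
and quasi-finite. QED

\section{Comparison with the Galois invariants}\label{inv}

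\begin{theo}\label{comp}
Let $X$ be a $k$-variety. Let $K$ be a finite extension of $k$ such that $\Ga_K$ acts
trivially on $\Lambda/3\Lambda$, where $\Lambda=\H^2(\ov X,\Z_3(1))/{\rm tors}$.

{\rm (i)} We have $\sR(X)\subset\Br(\ov X)^{\Ga_K}$. A subgroup of finite index of
$\sR(X)$ comes from $\Br(X_K)$.

{\rm (ii)} Suppose that for almost all $v$ the $\ell$-adic Tate conjecture for divisors
holds for $X_v$ over all finite extensions of $\F_v$. Then $\sR(X)\{\ell\}$ has finite
index in $\Br(\ov X)^{\Ga_K}\{\ell\}$.
\end{theo}
{\it Proof.} (i) Let $\alpha\in\sR(X)[n]$. Let $w\nmid3Nn$ be a place with
$\spe_w(\alpha)=0$, and let $F\in\Ga_K$ be a Frobenius element at $w$. By (\ref{k1}),
$\alpha$ is the image of the class in $\H^2(\ov X,\mu_n)$ of some $D\in\NS(\ov X_w)$.

The element $F$ acts with finite order on $\NS(\ov X_w)/{\rm tors}$. It acts trivially
modulo $3$, since this lattice spans a primitive submodule of $\Lambda$. By Minkowski's
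lemma it acts trivially. Hence $FD-D$ is torsion. By (\ref{k2}), for each prime dividing
$n$ the corresponding primary torsion of $\NS(\ov X_w)$ comes from $\NS(\ov X)$. So the
class of $FD-D$ in $\H^2(\ov X,\mu_n)$ dies in $\Br(\ov X)$, and $F\alpha=\alpha$. By
Chebotarev's theorem $\alpha$ is fixed by $\Ga_K$. The second assertion follows because
$\Br(X_K)\to\Br(\ov X)^{\Ga_K}$ has finite cokernel \cite[Thm.~2.1]{CTS}.

(ii) The group $\Br(\ov X)^{\Ga_K}\{\ell\}$ is of cofinite type. Its maximal divisible
subgroup thus has finite index, and it is the image of
$(T_\ell\Br(\ov X)\otimes\Q_\ell)^{\Ga_K}$. After tensoring with $\Q_\ell$, the sequence
(\ref{k2}) for $\ov X$ splits as a sequence of Galois modules \cite[\S4.1]{CTS}. So every
element $\alpha$ of the divisible subgroup is the image of some
$\xi\in\H^2(\ov X,\Q_\ell(1))^{\Ga_K}$. For all $w$ above almost all $v$, the Tate
conjecture puts $\xi$ in $\NS(\ov X_w)\otimes\Q_\ell$. Hence $\spe_w(\alpha)=0$. QED

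\medskip

\noindent{\bf Remark.} By (i) and the finiteness theorem of Skorobogatov and Zarhin
\cite{SZ}, the group $\sR(X)$ is finite when $X$ is an abelian variety or a K3 surface.
It is zero if $\ov X_w$ and $\ov X$ have the same Picard number for places $w$ above
infinitely many primes, since for these places (\ref{k2}) shows that $\spe_w$ is injective.

\section{Proof of the main theorem via Severi--Brauer schemes}\label{proof}

\begin{theo}\label{main}
Let $X$ be a variety of dimension at least $2$ over a number field $k$, and let
$A\subset\Br(X)$ be a finite subgroup. There exist a $k$-variety $Y$ and a finite
surjective morphism $f:Y\to X$ with the following properties.

{\rm (i)} The map $f^*:\Br(\ov X)\to\Br(\ov Y)$ is injective.

{\rm (ii)} For almost all places $v$ and all $\alpha\in A$ we have $(f^*\alpha)_v=0$ in
$\Br(Y_v)$.

\noindent In addition, one can impose either one of the next two properties.

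{\rm (iii)} The map $\pi_1(\ov Y)\to\pi_1(\ov X)$ is an isomorphism.

{\rm (iv)} Let $L$ be any field extension of $k$ which is complete for an absolute value
that is non-trivial on $k$. Then $(f^*\alpha)(y)=0$ in $\Br(L)$ for all $y\in Y(L)$ and
all $\alpha\in A$.
\end{theo}

Fix an integer $n\geq2$ which kills $A$. We first show how to transfer vanishing
properties from an auxiliary family of varieties to $X$. We then construct the families.

\subsection{Making finitely many classes equal}

\begin{defi}
A {\em family of level $n$} is a triple $(P,S,a)$. Here $P$ is a non-empty finite \'etale
$\Q$-scheme, $S\to P$ is a morphism whose fibres are varieties, and $a\in\Br(S)[n]$ is a
class whose restriction to every geometric fibre has order exactly $n$.
\end{defi}

For a point $i$ of $P$ with values in a field we write $S_i$ for the fibre and $a_i$ for
the restriction of $a$. The same notation is used for a model $\sS\to\sP$ over some
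$\Z[1/N]$. We consider two properties, the second of which depends on a place $u$ of $\Q$.

\smallskip

$(*)$ {\it For almost all primes $p$ there is an $i\in\sP(\F_p)$ such that $a_i=0$.}

\smallskip

$(*)_u$ {\it There is an $i\in P(\Q_u)$ such that $a_i$ vanishes at every point of $S_i(L)$,
for every complete valued field extension $L$ of $\Q_u$.}

\smallskip

A finite disjoint union of families of level $n$ is again such a family. It has each of
these properties as soon as one of its terms does.

\begin{prop}\label{transfer}
Let $X$ be a $k$-variety, let $\alpha\in\Br(X)[n]$, and let $(P,S,a)$ be a family of level
$n$. There exist a $k$-variety $Z$ and a smooth surjective morphism $g:Z\to X$ with the
following properties.

{\rm (i)} The map $\Br(\ov X)\to\Br(\ov Z)$ is injective.

{\rm (ii)} If $(*)$ holds, then $(g^*\alpha)_v=0$ for almost all $v$.

{\rm (iii)} If the geometric fibres of $S\to P$ are simply connected, then
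$\pi_1(\ov Z)\to\pi_1(\ov X)$ is an isomorphism.

{\rm (iv)} If $(*)_u$ holds, then $g^*\alpha$ vanishes on $Z(L)$ for every field extension
$L$ of $k$ which is complete for an absolute value inducing $u$ on $\Q$.
\end{prop}
{\it Proof.} Let $W$ be the Weil restriction of $S$ from $P$ to $\Q$. This is a $\Q$-variety
with $\ov W=\prod_{i\in P(\ov\Q)}S_i$. It comes with a $P$-morphism
$\ev:W\times_\Q P\to S$. Put $V=X\times_\Q W$, which is a $k$-variety. We use the same
letters for Brauer classes and their pull-backs.

Choose a Severi--Brauer scheme $Q\to V\times_\Q P$ of class $\alpha-\ev^*a$. Let $Z$ be its
Weil restriction along the finite \'etale morphism $V\times_\Q P\to V$. Then $\ov Z$ is the
fibre product over $\ov V$ of Severi--Brauer schemes of classes $\alpha-a_i$, for
$i\in P(\ov\Q)$. So $Z$ is a variety, it is smooth and surjective over $X$, and
$\pi_1(\ov Z)=\pi_1(\ov X)\times\prod_i\pi_1(S_i)$. This gives (iii).

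Suppose that $\beta\in\Br(\ov X)$ dies on $\ov Z$. By \S\ref{sb} there are integers $m_i$
such that
$$\beta=\sum_im_i(\alpha-a_i)\quad\mbox{in }\Br(\ov V).$$
Restrict this equality to the factor $S_j$, fixing $\ov k$-points in $\ov X$ and in the
other factors. We get $m_ja_j=0$, so $n$ divides $m_j$. As this holds for all $j$, and $n$
kills $\alpha$, we find that $\beta=0$ on $\ov V$. The projection $\ov V\to\ov X$ has a
section, so $\beta=0$. This proves (i).

The Weil restriction comes with a morphism $Z\times_\Q P\to Q$ over $V\times_\Q P$. Let
$e:Z\times_\Q P\to S$ be the $P$-morphism induced by $\ev$. Since $Q$ splits its own class,
\begin{equation}\label{eq}
g^*\alpha=e^*a\quad\mbox{in }\Br(Z\times_\Q P).
\end{equation}
The morphism $e$ and the equality (\ref{eq}) extend to models over some $O_k[1/N]$. Let
$v\nmid N$ lie above $p$, and let $i\in\sP(\F_p)$ satisfy $a_i=0$. Restricting (\ref{eq}) to
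$Z_v\times\{i\}$ gives $(g^*\alpha)_v=0$. This proves (ii).

Finally, let $i$ be as in $(*)_u$ and let $z\in Z(L)$. By (\ref{eq}) we have
$(g^*\alpha)(z)=a_i(e(z,i))=0$. This proves (iv). QED

\subsection{Almost all primes: a Kummer surface}\label{kummer}

Let $E$ be the elliptic curve
$$y^2=x(x-1)(x+3)$$
over $\Q$. Its points of order $2$ are rational. Its $j$-invariant $35152/9$ is not an
integer, so $\End(\ov E)=\Z$. For a good prime $p$, the Frobenius endomorphism of $E_p$ has
degree $p$ and is therefore not in $\Z$. Thus the ring $\End(E_p)$ of endomorphisms defined
over $\F_p$ has rank at least $2$.

Let $T$ be the Kummer surface of $E\times E$. This is a K3 surface over $\Q$, and it has
rational points on its exceptional curves. The space $\Pic(\ov T)\otimes\Q$ has dimension
$19$. It is spanned by the $16$ exceptional curves and by the images of $E\times0$,
$0\times E$ and the diagonal. All these curves are defined over $\Q$, so $\Ga_\Q$ acts
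trivially on the free group $\Pic(\ov T)$. For almost all $p$ the reduction $T_p$ is the
Kummer surface of $E_p\times E_p$. The graph of Frobenius then shows that $\Pic(T_p)$ has
rank at least $20$.

\begin{prop}\label{k3}
There is a family of level $n$ whose geometric fibres are K3 surfaces, which satisfies
$(*)$, and which satisfies $(*)_p$ for almost all primes $p$.
\end{prop}
{\it Proof.} Choose a multiple $N$ of $6n$ such that $T$ has a smooth projective model
$h:{\mathcal T}\to\Spec\,\Z[1/N]$ with a section $\sigma$, whose fibres are the Kummer
surfaces above. The sheaf $R^2h_*\mu_n$ is represented by a finite \'etale scheme. Let $\sP$
be the open and closed subscheme corresponding to those elements of $\H^2(\ov T,\mu_n)$
whose image in $\Br(\ov T)\cong(\Q/\Z)^3$ has order exactly $n$. Put
$\sS={\mathcal T}\times\sP$.

We have $h_*\mu_n=\mu_n$ and $R^1h_*\mu_n=0$. Because of the section $\sigma$, the Leray
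spectral sequence gives, for every $\Z[1/N]$-scheme $B$, a functorial decomposition
\begin{equation}\label{leray}
\H^2({\mathcal T}\times B,\mu_n)=\H^2(B,\mu_n)\oplus\H^0(B,R^2h_*\mu_n).
\end{equation}
For $B=\sP$, the tautological element of the second summand defines a class
$\tilde a\in\H^2(\sS,\mu_n)$. Let $a$ be its image in $\Br(\sS)$. On generic fibres we obtain
a family $(P,S,a)$ of level $n$.

Let $p\nmid N$. Specialisation embeds $N_0=\Pic(\ov T)$ into $N_p=\Pic(T_p)$, and the
quotient has positive rank. Choose $D\in N_p$ whose image in $(N_p/N_0)/{\rm tors}$ is part
of a basis.

Let $\ell$ be a prime dividing $n$, and put $H=\H^2(\ov T,\Z_\ell(1))$. The group $N_p$ is
the group of Galois invariants in the free group $\Pic(\ov T_p)$, so it is primitive there.
By (\ref{k2}), $N_p\otimes\Z_\ell$ is primitive in $H$. If $D$ belonged to
$N_0\otimes\Z_\ell+\ell H$, it would therefore belong to $(N_0+\ell N_p)\otimes\Z_\ell$,
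contrary to its choice. So the image of $D$ in $T_\ell\Br(\ov T)$ is not divisible by $\ell$.

It follows that the class of $D$ in $\H^2(\ov T,\mu_n)$ has an image of order $n$ in
$\Br(\ov T)$. This class is fixed by Frobenius, so it is a point $i\in\sP(\F_p)$. Since
$\H^2(\F_p,\mu_n)=0$, the decomposition (\ref{leray}) shows that $\tilde a_i$ is the class of
$D$ in $\H^2(T_p,\mu_n)$. Hence $a_i=0$, and $(*)$ holds.

By Hensel's lemma $i$ lifts to a point of $\sP(\Z_p)$. Let $L$ be a complete valued extension
of $\Q_p$, with valuation ring $O_L$ and residue field $\kappa$. By properness, an $L$-point of
$\sS$ above the lifted point extends to $O_L$. The ring $O_L$ is henselian, so
$\H^2(O_L,\mu_n)=\H^2(\kappa,\mu_n)$. The pull-back of $\tilde a$ to $\kappa$ is the class of a
line bundle on $\Spec\,\kappa$, hence zero. This proves $(*)_p$. QED

\subsection{The remaining places: Tate curves}

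\begin{prop}\label{tate}
For every place $u$ of $\Q$ there is a family of level $n$ which satisfies $(*)_u$.
\end{prop}
{\it Proof.} For $q\in\Q_u^*$ with $|q|<1$, the Tate curve $E_q$ satisfies
$E_q(L)=L^*/q^\Z$ for every complete valued extension $L$ of $\Q_u$, functorially in $L$. See
\cite{Ta}, and \cite[V.2]{Si} for the real place.

Take $q$ to be a small $2n$-th power. A Weierstrass equation over $\Q_u$ which is close enough
to that of $E_q$ has nearby $j$-invariant and the same invariant $-c_4/c_6$ modulo squares. So
it defines a Tate curve with a nearby parameter, and this parameter is still an $n$-th power.
By weak approximation we can thus find an elliptic curve $C$ over $\Q$, with non-integral
$j$-invariant, which over $\Q_u$ is a Tate curve with parameter $r^n$, where $r\in\Q_u^*$.

The roots of unity and the point $r$ give an isomorphism $C[n]\cong\mu_n\times\Z/n$ over
$\Q_u$. It is defined over a number field $K\subset\Q_u$. Multiplication by $n$ makes $C_K$ a
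$C[n]$-torsor over itself. Let
$$\chi'\in\H^1(C_K,\mu_n),\qquad\chi''\in\H^1(C_K,\Z/n)$$
be the two components of its class. Put $P=\Spec\,K$ and $S=C_K\times_KC_K$, and let
$a\in\Br(S)[n]$ be the image of $\pr_1^*\chi''\cup\pr_2^*\chi'$.

We check that $a$ has order $n$ on $\ov S$. Since $\End(\ov C)=\Z$, the projection of
$\NS(\ov S)/n$ to the K\"unneth summand $\H^1(\ov C,\Z/n)\otimes\H^1(\ov C,\mu_n)$ is generated
by the component $\delta$ of the diagonal. By Poincar\'e duality $\delta$ is a perfect tensor.
Each of $\chi''$ and $\chi'$ is part of a basis of a free $\Z/n$-module of rank $2$. Suppose
that $m\,\chi''\otimes\chi'=c\,\delta$. Contracting with a surjective linear form which kills
$\chi''$, we get $c=0$ in $\Z/n$, and then $m=0$ in $\Z/n$. By (\ref{k1}) the order is $n$.

Let $i\in P(\Q_u)$ be the inclusion of $K$, and let $L$ be a complete valued extension of
$\Q_u$. A point $x\in C(L)$ is represented by some $t\in L^*$. An $n$-th root of $t$ represents
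an $n$-th division point of $x$, and the associated cocycle takes its values in $\mu_n$. Hence
$\chi''(x)=0$, so $a_i$ vanishes on $S_i(L)$. QED

\subsection{End of the proof}

\noindent{\it Proof of Theorem \ref{main}.} To obtain (iii), use the family of Proposition
\ref{k3}. To obtain (iv), add to it the families of Proposition \ref{tate} for the finitely many
places $u$ of $\Q$ at which Proposition \ref{k3} does not give $(*)_u$. The resulting family
satisfies $(*)$, and it satisfies $(*)_u$ for every $u$.

Apply Proposition \ref{transfer} with the chosen family to a first generator of $A$, then to the
pull-back of a second generator, and so on. The vanishing properties are preserved by pull-back.
We get a smooth surjective morphism of varieties $Z\to X$ which satisfies (i), (ii), and either
(iii) or (iv). Proposition \ref{cut} now gives $Y\subset Z$, finite and surjective over $X$, with
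the same properties. QED

\section{Applications to surfaces}\label{surf}

\begin{prop}\label{groups}
Let $A$ be a finite abelian group. There is a geometrically simply connected surface $Y$ over
$\Q$, with an embedding $A\subset\Br(Y)$, such that $A\to\Br(\ov Y)$ is injective and
$A\to\Br(Y_p)$ is zero for almost all $p$. In particular $A$ embeds into $\sR(Y)$.
\end{prop}
{\it Proof.} Let $(P,S,a)$ be the family of level $m$ from Proposition \ref{k3}, and let $W_m$ be
the Weil restriction of $S$ to $\Q$. Geometrically, $W_m$ is a product of K3 surfaces. The
corestriction of $\ev^*a$ along $W_m\times P\to W_m$ is an element of $\Br(W_m)[m]$. Its image in
$\Br(\ov W_m)$ is $\sum_ia_i$, which has order $m$, as one sees by restricting to one factor.

A suitable product $X$ of varieties $W_m$ is therefore geometrically simply connected, and has a
subgroup $A\subset\Br(X)$ which injects into $\Br(\ov X)$. Apply Theorem \ref{main} with property
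(iii), and then Proposition \ref{cut} with $d=2$. QED

\begin{cor}\label{hasse}
Let $X$ be a surface over $k$, and let $\alpha\in\Br(X)$ be a transcendental class. There is a
finite extension $F$ of $k(X)$, regular over $k$, such that $\alpha$ is non-zero over
$F\otimes_k\ov k$, but is zero over the completion of $F$ at every absolute value which is
non-trivial on $k$.
\end{cor}
{\it Proof.} Take $F=k(Y)$, with $Y$ as in Theorem \ref{main}(iv) for the group generated by
$\alpha$. The first claim follows from (i), since $\Br(\ov Y)$ embeds into $\Br(\ov k(Y))$. The
second is (iv) applied to the generic point. QED

\medskip

\noindent{\bf Remark.} Algebraic classes which are invisible at all places are familiar from the
Tate--Shafarevich groups of Jacobians. Those classes die after a finite extension of the ground
field. The classes in Corollary \ref{hasse} survive every such extension.

\section{Curves of genus one}\label{genus}

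\begin{theo}\label{g1}
There exist a curve $B$ over $\Q$ and a smooth projective morphism $T\to B$, whose fibres are
curves of genus one, with the following properties. The morphism has no section over $\C$. Its
reduction $T_p\to B_p$ has a section over $\F_p$ for almost all $p$.
\end{theo}
{\it Proof.} Let $E$ be the curve of \S\ref{kummer}, and let $M=E[2]$, a constant group scheme.
For a scheme $V$ over $\Z[1/6]$ we have an exact sequence
\begin{equation}\label{ek}
\Mor(V,E)\stackrel{\kappa}{\longrightarrow}\H^1(V,M)\longrightarrow\H^1(V,E).
\end{equation}
Let $\varphi_1,\dots,\varphi_7$ represent the non-zero classes of $\End(M)$ modulo scalars. On
$E^7$ put $c_i=\varphi_{i*}\kappa(\pr_i)$, and let $\tau_i\in\H^1(E^7,E)[2]$ be the image of $c_i$.
Let $Z\to E^7$ be the $E^6$-torsor of class $(\tau_2-\tau_1,\dots,\tau_7-\tau_1)$. It is induced
from a torsor under the finite group $M^6$, so $Z$ is a variety. All the $\tau_i$ become equal
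on $Z$.

We first show that $\tau_1$ dies on $Z_p$ for almost all $p$. The ring $\End(E_p)$ has rank at
least $2$, so it contains an element $\psi$ outside $\Z+2\End(E_p)$. An endomorphism which kills
$M$ is divisible by $2$. So $\psi$ does not act on $M$ as a scalar, and after adding an integer we
may assume that it acts as some $\varphi_i$. Then $c_i=\kappa(\psi\circ\pr_i)$ on $E_p^7$, so
$\tau_i=0$ there. For almost all $p$ we have $\tau_1=\tau_i$ on $Z_p$, and the claim follows.

Next we show that $\tau_1\neq0$ on $\ov Z$. Let $T'\to E^7$ be the torsor of class $\tau_1$. If
$\tau_1$ dies on $\ov Z$, there is a morphism $h:\ov Z\to\ov{T'}$ over $\ov E^7$. The morphism
$$\ov E^6\times\ov Z\to\ov E,\qquad(x,z)\mapsto h(x+z)-h(z)$$
is zero on $\{0\}\times\ov Z$. By the rigidity lemma it does not depend on $z$ and is a
homomorphism in $x$. As $\End(\ov E)=\Z$, it is given by integers $m_2,\dots,m_7$. Hence
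$$\tau_1=\sum_{i=2}^7m_i(\tau_i-\tau_1)\quad\mbox{in }\H^1(\ov E^7,E).$$
Restrict to the $j$-th coordinate axis. For $i\neq j$ the class $\tau_i$ restricts to zero. The
class $\tau_j$ restricts to an element of order $2$. Indeed, $\H^1(\ov E,M)=\End(M)$, the image of
$\kappa$ consists of the scalars, and $c_j$ restricts to $\varphi_j$. Taking $j\geq2$, we see that
all the $m_j$ are even. So $\tau_1=0$ on $\ov E^7$, which contradicts the case $j=1$.

Now cut $Z$ down to a surface by smooth hypersurface sections over $\Q$. This changes neither the
geometric fundamental group nor the Albanese variety. By Lemma \ref{nl}(ii) we then find a curve
$B\subset Z$ such that every morphism $\ov B\to\ov E$ extends to $\ov Z$. By the weak Lefschetz
theorem the map $\H^1(\ov Z,M)\to\H^1(\ov B,M)$ is injective. Let $T\to B$ be the pull-back of $T'$.

By the first step, $T_p\to B_p$ has a section for almost all $p$. Suppose that $T\to B$ has a
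section over $\C$. Then it has one over $\ov\Q$. By (\ref{ek}) we get $c_1=\kappa(s)$ on $\ov B$
for some $s:\ov B\to\ov E$. The morphism $s$ extends to $\ov Z$, and by injectivity
$c_1=\kappa(s)$ on $\ov Z$. So $\tau_1=0$ on $\ov Z$, a contradiction. QED

\begin{cor}
There is a torsor under an abelian variety over $\Q(t)$ which has no point over $\C(t)$, and whose
reduction modulo $p$ has a point over $\F_p(t)$ for almost all $p$.
\end{cor}
{\it Proof.} Choose a non-constant function $t$ on $B$, and take the Weil restriction from $\Q(B)$
to $\Q(t)$ of the generic fibre of $T\to B$. QED

\medskip

\noindent{\bf Remark.} We do not know whether one can take $B=\P^1$ in Theorem \ref{g1}.

\end{document}
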